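\documentclass{appolb}
\usepackage{amsmath,amssymb,bm}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}

\begin{document}
\title{Thermalization of under-occupied non-Abelian plasmas at
next-to-leading order: the high-momentum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the next-to-leading order (NLO) thermalization time of an
under-occupied gluon plasma whose initial momentum $Q$ is much larger than
the final temperature $T$. The result holds for any value of
$\lambda^2Q/T$, with $\lambda$ the 't~Hooft coupling. Previous NLO results
are numerical and use splitting rates that fail for
$Q/T\gtrsim\lambda^{-2}$. We show that the NLO evolution equals the
complete leading-order evolution at rescaled momentum, coupling and time.
The NLO correction shortens thermalization by a fraction
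$1.269\,\lambda^{1/2}/\LL$, where $\LL$ is a large logarithm that we
determine. The opposite trend seen numerically at large $Q/T$ is traced to
tree-level hard scattering, whose effect we sum to all orders in
$\lambda^2Q/T$. We extend the result to plasmas with quarks and, neglecting
instabilities, to longitudinal expansion.
\end{abstract}

\section{Introduction}

At weak coupling, the matter produced in a heavy-ion collision is expected
to reach equilibrium through the \textit{bottom-up} mechanism \cite{BMSS}.
In its last stage a few gluons of momentum $Q$ hold most of the energy.
They split repeatedly in a bath of soft gluons and heat it to a temperature
$T\ll Q$. This process has been simulated with the effective kinetic theory
(EKT) of Ref.~\cite{AMY} at leading order (LO) in $\lambda=g^2N_c$
\cite{KL,KZ}.

Fu, Ghiglieri, Iqbal and Kurkela \cite{Fu,FuProc} carried the isotropic
simulations to next-to-leading order (NLO), using the corrections of
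Refs.~\cite{CH,GMT}. They concluded that NLO effects are moderate and speed
up thermalization. For under-occupied systems with $20<Q/T<80$ they fitted
\begin{equation}
 t_{eq}^{\rm LO}/t_{eq}^{\rm NLO}\approx
 1+\lambda^{1/2}\,[\,0.22-0.05\ln(Q/T)\,].
 \label{fit}
\end{equation}
This leaves open the regime $Q\gg T$ on which the bottom-up picture rests.
The correction in Eq.~(\ref{fit}) vanishes near $Q/T=80$, and it has the
opposite sign in their data at $Q/T=100$. Moreover, as they point out, their
two NLO schemes omit scatterings with momentum transfer of order $T$. Both
schemes therefore fail for $Q/T\gtrsim\lambda^{-2}$, and one of them
eventually gives negative rates.

Several ingredients for this regime exist. The LO splitting rate is known
to next-to-leading logarithmic accuracy for $Q/T\ll\lambda^{-2}$ \cite{AD}
and for $Q/T\gg\lambda^{-2}$ \cite{AX}. Caron-Huot \cite{CH} observed that
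at very high energy the NLO correction is a shift of the broadening
coefficient $\hat q$. For a bath of fixed temperature, LO stopping distances
\cite{ACX} and moments of the energy deposition \cite{AEI} are known, and
the cascade has been solved for a simplified kernel \cite{BIM}. A bath with
rising temperature was considered in Ref.~\cite{BM}.

In this work we obtain the NLO thermalization time, including the heating
of the bath, on both sides of $Q/T\sim\lambda^{-2}$ and across it. The main
results are the rescaling law (\ref{map}), the time
(\ref{teq})--(\ref{Leq}), and the ratios (\ref{nlo})--(\ref{tail2}), which
replace Eq.~(\ref{fit}) at large $Q/T$.

\section{Effective kinetic theory beyond leading order}

We take $\lambda\to0$ with $\ln(Q/T)/\ln(1/\lambda)\to a$, for any fixed
$a>0$. The symbol $\Ot$ denotes an order of magnitude up to powers of these
logarithms. The bath has temperature $T_b=\theta T$ and screening mass
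$m^2=\lambda T_b^2/3$, and we set $\hat q_0=\lambda T_bm^2/4\pi$. For a
splitting $p\to zp,\,(1-z)p$ we write $\omega=z(1-z)p$ and $\chi=1-z(1-z)$.
Up to logarithms, such a splitting has transverse momentum
$k\sim(\hat q_0\omega)^{1/4}$ and rate $\lambda(\hat q_0/\omega)^{1/2}$.
Thermalization thus takes a time $\sim(Q/T)^{1/2}/\lambda^2T$.

The terms of the NLO kinetic theory \cite{GMT,Fu} can be ordered as follows.
\begin{enumerate}
\item The bath relaxes in a time $\sim1/\lambda^2T$. The cascade has a
number density $\sim T^4/\sqrt{pQ}$ per unit $\ln p$, compared with $T^3$ in
the bath. Elastic collisions and thermal statistical factors change the
energy of a hard gluon at a rate $\Ot(\lambda^2T^2)$, compared with
$\lambda^2T^{3/2}p^{1/2}$ from splitting. Thermal masses enter the splitting
rate through $m^2/k^2\sim(T/\omega)^{1/2}$. All these LO effects are of
relative order $\Ot(\sqrt{T/Q})$.
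\item The NLO mass shift and the NLO changes to elastic scattering and
longitudinal diffusion are smaller than these by a further factor
$\lambda^{1/2}$. So is semi-collinear radiation. Its squared transverse
momentum is $\sim\omega m$ and its rate is $\sim\lambda\hat q_0/\omega m$, a
fraction $\lambda^{1/2}(T/\omega)^{1/2}$ of the collinear rate.
\item Running of the coupling, corrections to the equation of state, and
radiative corrections to broadening \cite{LMW} are $\Ot(\lambda)$.
\end{enumerate}
What remains is a linear cascade in a thermal bath that absorbs the lost
energy. NLO effects enter it only through the transverse scattering kernel.
The effects in item 1 are common to LO and NLO, so in a ratio of times they
only multiply the correction being computed.

The splitting rate \cite{AMY} involves the transform
$C(b)=\int\frac{d^2q}{(2\pi)^2}(1-e^{i\bm q\cdot\bm b})\,\CC(q)$ of this
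kernel at $b\sim1/k\ll1/m$. The product $bT_b$ can take any value. We use
three published results. For $q\ll T_b$ the LO kernel is
$\CC_s=4\pi\hat q_0/[q^2(q^2+m^2)]$. For $q\gg m$ it is \cite{AX}
\begin{equation}
 \CC_h=\frac{4\pi\hat q_0}{q^4}\sum_{j\ge1,\,n\ge0}w_{jn}\,
 \frac{(q\ell)^2}{2}K_2(q\ell),\qquad
 w_{jn}=\frac{1}{\zeta(2)(j+n)^3},
 \label{hard}
\end{equation}
where $\ell=\sqrt{jn}/T_b$. The weights sum to one, and those with $n=0$ sum
to $r=\zeta(3)/\zeta(2)=0.731$. For $q\ll T_b$ one has
$\CC_h=4\pi\hat q_0/q^4-\lambda^2T_b^2/16q^3+\mathcal O(\lambda^2T_b/q^2)$.
Finally, the soft NLO correction $\delta\CC$ of Ref.~\cite{CH} behaves as
$-\lambda^2T_b^2/16q^3+\mathcal O(\lambda^2T_b^2m^2/q^5)$ for $q\gg m$, and
\begin{gather}
 \int\!\frac{d^2q}{(2\pi)^2}\,q^2
 \Big[\delta\CC+\frac{\lambda^2T_b^2}{16q^3}\Big]=\kappa\,\hat q_0,
 \nonumber\\
 \kappa=\frac{3\pi^2+10-4\ln2}{8\pi}\,\frac{\lambda T_b}{m}
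 =2.539\,\lambda^{1/2}.
 \label{kappa}
\end{gather}
Note that $\kappa$ does not depend on $T_b$. The $1/q^3$ term is common to
$\CC_h$ and $\delta\CC$ and must be counted once \cite{CH}. The combination
\begin{equation}
 \CC=\CC_s+\Big[\CC_h-\frac{4\pi\hat q_0}{q^4}\Big]
 +\Big[\delta\CC+\frac{\lambda^2T_b^2}{16q^3}\Big]
 \label{match}
\end{equation}
is then correct up to relative $\mathcal O(\lambda)$ both at $q\sim m$ and
at $q\gtrsim T_b$.

We transform the three terms separately, with $y=b^2$. The first gives
$\frac14\hat q_0y\,[2-2\gamma_E+\ln(4/m^2y)]$, up to $\Ot(m^2y)$ in relative
size. The third gives
$\frac14\kappa\hat q_0y+\mathcal O(\lambda^2T_b^2m^2b^3)$. For the second,
let $G$ be the transform of $4\pi q^{-4}[\frac12(q\ell)^2K_2(q\ell)-1]$.
Using $(x^2K_2)'=-x^2K_1$,
\begin{equation}
 \frac{\partial^2G}{\partial y\,\partial\ell^2}
 =-\frac{\ell}{4b}\int_0^\infty\!dq\,q\,J_1(qb)K_1(q\ell)
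 =-\frac{1}{4(y+\ell^2)}.
\end{equation}
Since $G$ vanishes at $y=0$ and at $\ell=0$, integrating twice gives
\begin{gather}
 C(b)=\frac{\hat q_0y}{4}\Big[\Lambda+2-2\gamma_E+\ln\frac{4}{yT_b^2}
 -h(yT_b^2)\Big],\qquad \Lambda=\ln\frac{3}{\lambda}+\kappa,
 \label{Cb}\\
 h(u)=\sum_{j,n\ge1}w_{jn}\int_0^1\!ds\,\ln\Big(1+\frac{jn}{su}\Big).
 \label{h}
\end{gather}
The omitted $b^3$ term changes the rate by
$\Ot(\lambda^{1/2}(T/\omega)^{1/4})$. It is the largest
$\mathcal O(\lambda^{1/2})$ effect that we drop.

For $u\ll1$ we have $h=(1-r)\ln(1/u)+\mathcal O(1)$. For $u\gg1$ the sum is
dominated by $j,n\sim\sqrt u$. With $N=j+n$ and $\xi=n/N$ it becomes
\begin{equation}
 h\simeq\frac{1}{\zeta(2)}\int_0^1\!ds\int_0^1\!d\xi\int_0^\infty\!
 \frac{dN}{N^2}\ln\Big(1+\frac{N^2\xi(1-\xi)}{su}\Big)=\frac{3}{2\sqrt u}.
 \label{hlarge}
\end{equation}
It is useful to distinguish three levels of approximation: \emph{soft}
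($h=\kappa=0$), \emph{LO} ($\kappa=0$) and \emph{NLO}. The calculation
called LO in Ref.~\cite{Fu} is the soft one. The NLO schemes used there keep
$\kappa$ and the term (\ref{hlarge}), which is
$-\lambda^2T_b^2b/32\pi$ in $C(b)$. Its growth at small $u$ is the cause of
their failure. The full function $h$ grows only logarithmically.

The resummation equation of Ref.~\cite{AMY} contains the potential
$\frac12\sum_iC(z_ib)$, with $z_i=1,z,1-z$. At NLO it keeps this form
\cite{CH}. Writing its solution as $\bm b\,\psi(y)/b^2$ reduces it to
\begin{equation}
 \psi''=-\frac{i\,\omega\hat q_0\chi}{8}\,v(y)\,\psi,\qquad
 \frac{d\Gamma}{dz}=\frac{\lambda\chi^2}{\pi^2\omega z(1-z)}\,
 {\rm Im}\,\psi'(0).
 \label{ode}
\end{equation}
Here $\psi(0)=1$, $\psi$ decays at large $y$, and
$v=2\sum_iC(z_ib)/(\hat q_0\chi y)$. The normalization is that of
Refs.~\cite{AD,AX}.

The function $v$ is a large logarithm plus terms of order one. As in
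Ref.~\cite{AD}, we expand about a constant, $v=\LL$. At zeroth order
$\psi_0=e^{-(1-i)k^2y/2}$, with $k^4=\omega\hat q_0\chi\LL/4$. A change
$\delta U$ in the equation $\psi''=U\psi$ gives
$\delta\psi'(0)=-\int_0^\infty dy\,\delta U\,\psi_0^2$. Therefore
\begin{gather}
 \frac{d\Gamma}{dz}=\frac{\lambda}{4\pi^2}
 \frac{\chi^{5/2}}{[z(1-z)]^{3/2}}\sqrt{\frac{\hat q_0\LL}{p}}\;
 \Big[1+\frac{\bar v-\LL}{2\LL}+\mathcal O(\LL^{-2})\Big],
 \label{rate}\\
 \bar v=2\int_0^\infty\!ds\,e^{-s}\cos s\;v(s/k^2).
\end{gather}
This average maps $1$ to $1$ and $-\ln s$ to $\gamma_E+\pi/4+\frac12\ln2$.
Inserting Eq.~(\ref{Cb}) gives
\begin{equation}
 \bar v=\frac12\ln\frac{6\,\omega\chi\LL}{\pi T_b}+2-\gamma_E+\frac\pi4
 +S(z)-\HH+\kappa,
 \label{vbar}
\end{equation}
where
\begin{equation}
 S=-\sum_i\frac{z_i^2\ln z_i^2}{2\chi},\qquad
 \HH=\sum_i\frac{z_i^2}{\chi}\int_0^\infty\!ds\,e^{-s}\cos s\;
 h\Big(\frac{z_i^2T_b^2s}{k^2}\Big).
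 \label{H}
\end{equation}
For $\HH=\kappa=0$ this is the result of Ref.~\cite{AD}.

Although the weight in Eq.~(\ref{H}) oscillates, $\HH$ has a definite sign.
Indeed,
$\ln(1+A/u)=\int_0^\infty d\sigma\,e^{-\sigma u}(1-e^{-\sigma A})/\sigma$,
so $h$ is a positive superposition of decaying exponentials. So is $-uh'$,
with total weight $1-r$. The average maps $e^{-\sigma s}$ to
$2(1+\sigma)/[(1+\sigma)^2+1]$, which lies in $(0,1]$. Hence
\begin{equation}
 \HH>0,\qquad 0<\partial\HH/\partial\ln k^2<1-r.
 \label{Hbounds}
\end{equation}
The second bound makes the expansion (\ref{rate}) uniform in $k/T_b$.

\section{Results and analysis}

Following Ref.~\cite{Fu}, we start with a fraction $e_0=0.1$ of the energy
in the bath. The rest is in gluons of momentum $Q$, whose narrow spread we
neglect. That work defines $t_{eq}$ by $(T_0/T_1)^4=0.9$, where $T_0$ and
$T_1$ are the temperatures inferred from the number and energy densities.
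Here $T_1=T$, and $T_0=T_b$ up to $\Ot(\sqrt{T/Q})$ by item 1 above. The
criterion is thus $\theta^4=e_1\equiv0.9$.

\paragraph{NLO evolution from LO evolution.}
In the variable $u=yT_b^2$, Eq.~(\ref{ode}) reads
$\partial_u^2\psi=-i(\lambda^2\omega/T_b)(\chi/96\pi)\,v\,\psi$, and $v$
depends only on $u$, $z$ and $\Lambda$. Without any expansion in logarithms,
the rate therefore has the form
\begin{equation}
 \frac{d\Gamma}{dz}=\frac{\lambda T_b^2}{p}\,
 R\Big(z,\frac{\lambda^2p}{T_b},\Lambda\Big).
\end{equation}
Compare the NLO theory at $(\lambda,p)$ with the LO theory at
$(e^{-\kappa}\lambda,e^{2\kappa}p)$. All arguments of $R$ agree, at every
$T_b$, and the LO rate is smaller by the constant factor $e^{-3\kappa}$.
The two cascades, and hence the two histories of the bath, differ only in
the unit of time. At fixed $T$,
\begin{equation}
 \boxed{\;t_{eq}^{\rm NLO}(Q,\lambda)=e^{-3\kappa}\;
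 t_{eq}^{\rm LO}\big(e^{2\kappa}Q,\;e^{-\kappa}\lambda\big)\;}
 \label{map}
\end{equation}
This is exact for the cascade defined by Eqs.~(\ref{Cb}) and (\ref{ode}).
It holds for any shape of the hard spectrum and any choice of $e_0$ and
$e_1$. In the full theory its relative error is
$\Ot(\lambda^{1/2}(T/Q)^{1/4})+\Ot(\lambda)$.

\paragraph{The cascade with heating.}
To evaluate the time itself, follow one unit of energy. The fraction
$x=p/Q$ of the gluon carrying it jumps to $zx$ at the rate $z\,d\Gamma/dz$.
Define a clock $\tau$ by
\begin{equation}
 \frac{d\tau}{dt}=\frac{\theta^{3/2}}{t_*},\qquad
 t_*=\frac{4\pi^2\sqrt{12\pi}}{\lambda^2T}\sqrt{\frac{Q}{T\LL}} .
 \label{clock}
\end{equation}
By Eq.~(\ref{rate}), the jump rate per unit $\tau$ is
$x^{-1/2}(1+\eta)\,\nu(dz)$, where
\begin{equation}
 \nu(dz)=\frac{\chi^{5/2}\,dz}{z^{1/2}(1-z)^{3/2}},\qquad
 \eta=\frac{\bar v-\LL}{2\LL}+\mathcal O(\LL^{-2}).
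\end{equation}
At $\eta=0$ the bath has dropped out. Let $F(\tau)$ be the probability of
reaching $x=0$ by time $\tau$ from $x=1$. Starting from $x$ it is
$F(\tau/\sqrt x)$, so
\begin{equation}
 F'(\tau)=\int\nu(dz)\,\big[F(\tau/\sqrt z)-F(\tau)\big].
 \label{back}
\end{equation}
Multiplying by $\tau^{n-1}$ and integrating gives the recursion
\cite{AEI} for the moments $M_n=\int\tau^ndF$,
\begin{equation}
 \phi(n/2)\,M_n=nM_{n-1},\qquad \phi(s)=\int\nu(dz)\,(1-z^s).
\end{equation}
The absorption time is the exponential functional of a subordinator with
Laplace exponent $\phi(s/2)$. It therefore has a smooth density, and its
Mellin transform is the following solution of the recursion \cite{PS}:
\begin{gather}
 M_s=\Gamma(1+s)\lim_{N\to\infty}\phi(N/2)^{-s}
 \prod_{j=1}^N\frac{\phi((j+s)/2)}{\phi(j/2)},\nonumber\\
 1-F(\tau)=\int_{{\rm Re}\,s=1}\frac{ds}{2\pi i\,s}\,M_s\,\tau^{-s}.
 \label{mellin}
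\end{gather}
Since $\phi(s)\sim\sqrt s$ at large $s$, $M_n^{1/n}$ is unbounded and $F<1$
at all $\tau$. Equation~(\ref{back}) then gives $F'>0$ for $\tau>0$.

Energy conservation fixes $\theta^4=e(\tau)\equiv e_0+(1-e_0)F(\tau)$.
Integrating Eq.~(\ref{clock}) gives $t_{eq}=Jt_*$, with the pure number
\begin{equation}
 J=\int_0^{\tau_1}d\tau\,e(\tau)^{-3/8},\qquad e(\tau_1)=e_1 .
 \label{J}
\end{equation}

We now restore $\eta$ to first order. Let $D(x,\tau)$ be the unperturbed
distribution of $x>0$. Inserting one perturbed jump at time $\tau'$ gives
\begin{multline}
 \delta F(\tau)=\int_0^\tau\!d\tau'\!\int_0^1\!\frac{dx}{\sqrt x}\,
 D(x,\tau')\int\nu(dz)\,\eta\big(z,x,\theta(\tau')\big)\\
 \times\Big[F\Big(\frac{\tau-\tau'}{\sqrt{zx}}\Big)
 -F\Big(\frac{\tau-\tau'}{\sqrt x}\Big)\Big].
 \label{dF}
\end{multline}
Varying Eq.~(\ref{J}), which includes the response of the bath, we find
\begin{equation}
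 -\delta J=\frac{\delta F(\tau_1)}{e_1^{3/8}F'(\tau_1)}
 +\frac38(1-e_0)\int_0^{\tau_1}\!d\tau\,
 \frac{\delta F(\tau)}{e(\tau)^{11/8}}\;\equiv\;J\,\langle\eta\rangle .
 \label{avg}
\end{equation}
Every weight in Eqs.~(\ref{dF}) and (\ref{avg}) is non-negative. A constant
$\eta$ rescales $J$ by $1/(1+\eta)$, so $\langle1\rangle=1$. Thus
$\langle\cdot\rangle$ is a probability average over $(z,x,\theta)$,
independent of $\lambda$ and $Q$.

The $\tau'$ integral of $x^{-1/2}$ times the square bracket in
Eq.~(\ref{dF}) is at most $M_1(1-\sqrt z)$. Also
$D=\mathcal O(x^{-1/2})$ at small $x$, which is the constant-flux spectrum
\cite{BIM}. The weight is therefore $\mathcal O([xz(1-z)]^{-1/2})$ near
$x=0$ and $z=0,1$. Averages of logarithms, and of $(T/\omega)^s$ with
$s<1/2$, converge. At $s=1/2$ the cutoff $\omega\sim T$ produces only
logarithms. This justifies replacing $\omega$ by $Q$ in the error estimates
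of Sec.~2.

\paragraph{The thermalization time.}
The constant $\LL$ is still free. Choosing $\LL=\langle\bar v\rangle$ removes
the first-order correction, so that
\begin{equation}
 \boxed{\;\lambda^2Tt_{eq}=4\pi^2\sqrt{12\pi}\;J\,
 \sqrt{\frac{Q}{T\LL}}\;\big[1+\mathcal O(\LL^{-2})\big]\;}
 \label{teq}
\end{equation}
where $\LL$ is the large solution of
\begin{gather}
 \LL=\tfrac12\ln(\LL Q/T)+c-\langle\HH\rangle+\kappa,
 \label{Leq}\\
 c=\tfrac12\ln\frac6\pi+2-\gamma_E+\frac\pi4
 +\Big\langle\tfrac12\ln\frac{z(1-z)\chi x}{\theta}+S(z)\Big\rangle .
 \nonumber
\end{gather}
These formulas hold for every value of $\lambda^2Q/T$. At leading logarithm,
$2\LL=\ln(Q/T)-(1-r)\max\{0,\ln(\lambda^2Q/T)\}$, in agreement with
Ref.~\cite{ACX}.

Although $\kappa$ is smaller than the error in Eq.~(\ref{teq}), its effect
on a ratio of times is determined. The higher terms depend on $\kappa$ only
through $\LL$, so they contribute $\mathcal O(\kappa/\LL^3)$ to the ratio.
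Differentiating Eq.~(\ref{Leq}), with $k^2\propto\sqrt\LL$, gives
$\delta\LL\,(1-\rho/2\LL)=\kappa$, where
$\rho=1-\langle\partial\HH/\partial\ln k^2\rangle$. By Eq.~(\ref{Hbounds}),
$r<\rho<1$. Hence
\begin{equation}
 \boxed{\;\frac{t_{eq}^{\rm LO}}{t_{eq}^{\rm NLO}}
 =1+\frac{\sqrt3\,(3\pi^2+10-4\ln2)}{8\pi}\,
 \frac{\lambda^{1/2}}{2\LL-\rho}\,\big[1+\mathcal O(\LL^{-2})\big]\;}
 \label{nlo}
\end{equation}
At leading logarithm the correction is $1.269\,\lambda^{1/2}/\LL$. It is
positive for every $a>0$, it decreases as $Q$ grows, and its coefficient
does not depend on $e_0$ or $e_1$.

The ratio measured in Ref.~\cite{Fu} is instead
$t_{eq}^{\rm soft}/t_{eq}^{\rm NLO}$. It contains the additional factor
$t_{eq}^{\rm soft}/t_{eq}^{\rm LO}$, which is below one because $\HH>0$. For
$a<2$ we may use Eq.~(\ref{hlarge}). With $\sum_iz_i=2$ and
$\int_0^\infty ds\,s^{-1/2}e^{-s}\cos s=2^{-1/4}\sqrt\pi\cos\frac\pi8$, it
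gives $\HH=3\cdot2^{-1/4}\sqrt\pi\cos\frac\pi8\;k/(\chi T_b)$. The time
changes by the fraction $\langle\HH\rangle/2\LL$, so
\begin{gather}
 \frac{t_{eq}^{\rm soft}}{t_{eq}^{\rm LO}}
 =1-\beta\,\frac{\lambda^{1/2}(Q/T)^{1/4}}{\LL^{3/4}}\,
 \big[1+\mathcal O(\LL^{-1})\big]\qquad(a<2),
 \label{tail1}\\
 \beta=\frac32\Big(\frac{\pi}{96}\Big)^{1/4}\cos\frac\pi8\;
 \Big\langle\Big[\frac{z(1-z)x}{\theta\chi^3}\Big]^{1/4}\Big\rangle>0 .
 \nonumber
\end{gather}
For $a>2$ the leading-logarithmic form of $\LL$ gives
\begin{equation}
 \frac{t_{eq}^{\rm soft}}{t_{eq}^{\rm LO}}\;\longrightarrow\;
 \sqrt{r+\frac{2(1-r)}{a}}\qquad(a>2).
 \label{tail2}
\end{equation}
Equation~(\ref{Leq}) interpolates between these two forms.

The negative term in Eq.~(\ref{tail1}) outgrows the positive one in
Eq.~(\ref{nlo}). Relative to the soft calculation, the NLO time is therefore
\emph{longer} at large $Q/T$, and the correction grows as a power of $Q/T$
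rather than as a logarithm. This is not a loss of perturbative control. The
growing term is the start of the expansion of tree-level scattering in
$k/T_b$. Once summed, it lengthens the time by less than $r^{-1/2}-1=17\%$
as $\lambda\to0$.

\paragraph{Values of the constants.}
The constants are simplest for the mean deposition time in a bath of fixed
temperature. There $J$ is replaced by $M_1$ and
$\delta M_1=-\int d\tau\,\delta F$. Using
$\int d\tau\,dx\,x^sD=1/\phi(\frac12+s)$, Eq.~(\ref{dF}) gives
\begin{equation}
 \langle x^sg(z)\rangle=\frac{1}{\phi(\frac12+s)}
 \int\nu(dz)\,(1-\sqrt z)\,g(z).
 \label{mean}
\end{equation}
Expanding in $z(1-z)$ turns the integrals into quickly converging sums of
Euler Beta functions. For example,
\[
 \phi(s)=\sum_{j\ge0}(-1)^j\binom{5/2}{j}
 \big[B(j+\tfrac12,j-\tfrac12)-B(j+\tfrac12+s,j-\tfrac12)\big].
\]
The first few terms, summed by hand, give $\phi(\frac12)=1.4859$,
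$\phi(\frac34)=1.9253$ and $\phi(1)=2.2930$. For
$g=[z(1-z)/\chi^3]^{1/4}$ the integral in Eq.~(\ref{mean}) is $0.806$. The
averages of $\ln[z(1-z)]$, $\ln\chi$, $\ln x$ and $S$ are $-3.27$, $-0.11$,
$-1.32$ and $0.15$. For this observable we thus have
\begin{equation}
 M_1=0.6730,\qquad\beta=0.247,\qquad c=0.34 .
\end{equation}
As a check, Eq.~(\ref{teq}) with $J\to M_1$, $\lambda=12\pi\alpha_s$ and
$2\LL=\ln(Q/T)$ reproduces the pure-glue stopping coefficient $6.160$ in
Table~II of Ref.~\cite{ACX}.

For the criterion of Ref.~\cite{Fu}, the constants are defined exactly by
Eqs.~(\ref{mellin})--(\ref{avg}). We have only rough estimates of their
values, and no result above depends on these estimates. For $J$ we take
$F\approx1-e^{-\pi\tau^2/4M_1^2}$. This form is exact for $\chi=1$
\cite{BIM} and has $M_2/M_1^2=1.273$, against the true $1.296$. It gives
$J\approx1.67$. For $\beta$ and $c$ we use Eq.~(\ref{mean}) with
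$\theta=0.74$, the geometric mean of its initial and final values. This
gives $\beta\approx0.27$ and $c\approx0.5$.

With these values, the leading terms of Eqs.~(\ref{nlo}) and (\ref{tail1})
cancel at $Q\LL/T=(1.269/\beta)^4$, that is, at $Q/T\approx130$. The
simulations find the sign change near $80$, which is reasonable agreement
for an expansion in $1/\LL\approx0.3$. The estimate also suggests that the
small corrections found there reflect a cancellation between two larger
terms. For $Q/T=20$, $60$ and $100$, the soft version of Eq.~(\ref{teq})
gives $\lambda^2Tt_{eq}\approx1160$, $1780$ and $2190$. Table~I of
Ref.~\cite{Fu} has $503$, $1060$ and $1443$ at $\lambda=1$. The increments
agree to about $10\%$. The slowly varying offset has the form expected from
the $\Ot(\sqrt{T/Q})$ terms of item 1, which are clearly not small at these
momenta.

\paragraph{Quarks.}
With $N_f$ massless flavours,
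$m^2=\frac13\lambda T_b^2(1+N_f/2N_c)$, and Eq.~(\ref{hard}) holds with
\cite{AX}
\begin{equation}
 w_{jn}=\frac{N_c-(-1)^{j+n}N_f}{(N_c+N_f/2)\,\zeta(2)\,(j+n)^3}.
\end{equation}
The $1/q^3$ term and the expression for $\kappa$ in terms of
$\lambda T_b/m$ are unchanged \cite{CH}. Equations~(\ref{Cb}) and (\ref{h})
therefore hold with $\Lambda=\ln(T_b^2/m^2)+\kappa$. Every splitting channel
obeys an equation of the form (\ref{ode}), with a potential that is a fixed
linear combination of the $C(z_ib)$. Elastic conversions between quarks and
gluons have rate $\Ot(\lambda^2T^2/p)$ and belong to item 1. The proof of
Eq.~(\ref{map}) then applies without change. At leading logarithm all rates
are proportional to $\sqrt\LL$, so
\begin{equation}
 \frac{t_{eq}^{\rm LO}}{t_{eq}^{\rm NLO}}
 =1+\frac{1.269\,\lambda^{1/2}}{\LL\sqrt{1+N_f/2N_c}}\,
 \big[1+\mathcal O(\LL^{-1})\big].
\end{equation}
In $\LL$, the constant $r$ is multiplied by $(N_c+3N_f/4)/(N_c+N_f/2)$.

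\paragraph{Longitudinal expansion.}
Reference~\cite{Fu} suggested extending the NLO calculation to the last
stage of the expanding bottom-up scenario. We do so under the assumption,
also made in Refs.~\cite{BMSS,KZ}, that plasma instabilities can be ignored.
They may in fact dominate at asymptotically weak coupling \cite{KM}.

The hard partons move in the transverse plane and have energy density
$E(1-F)/t$, with $E$ constant. Writing the energy density of the bath as
$E\varepsilon$, we have at leading logarithm
\begin{equation}
 \frac{d(t^{4/3}\varepsilon)}{dt}=t^{1/3}\frac{dF(\tau)}{dt},\qquad
 \frac{d\tau}{dt}=A\,\varepsilon^{3/8},\qquad
 A\propto\lambda^2E^{3/8}\sqrt{\LL/Q}.
\end{equation}
These equations are invariant under $t\to st$,
$\varepsilon\to\varepsilon/s$, $A\to s^{-5/8}A$. The bottom-up solution,
which starts as $T_b\propto t$, contains no other scale. Hence
$t_{eq}\propto A^{-8/5}$. For $E\sim Q^4/(\lambda Q)$ this is the known
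$Qt_{eq}\sim\lambda^{-13/5}$ \cite{BMSS}. The final entropy per unit area
and rapidity is $\mathcal S\propto E^{3/4}t_{eq}^{1/4}$. The shift
$\LL\to\LL+\kappa$ then gives, at leading logarithm,
\begin{equation}
 \frac{t_{eq}^{\rm LO}}{t_{eq}^{\rm NLO}}=1+\frac{4\kappa}{5\LL},\qquad
 \frac{\mathcal S^{\rm NLO}}{\mathcal S^{\rm LO}}=1-\frac{\kappa}{5\LL}.
\end{equation}
Expansion thus enhances the NLO correction to the time by a factor $8/5$.

\section{Conclusion}

We have obtained the NLO thermalization time of an under-occupied plasma for
$Q\gg T$ and any $\lambda^2Q/T$, including the region where the existing NLO
schemes fail. The NLO evolution is a rescaled copy of the complete LO
evolution. Measured against that evolution, the NLO correction speeds up
thermalization throughout this regime, by a fraction
$1.269\,\lambda^{1/2}/\LL$ in a pure gluon plasma. Measured against the soft
kernel used in earlier simulations, the net correction changes sign and then
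saturates, because of tree-level hard scattering.

The results are asymptotic and rest on the usual power counting of the EKT.
They do not replace simulations at $Q/T\lesssim100$, where power corrections
are large, and they do not address over-occupied initial conditions. The
function $h$ of Eq.~(\ref{h}) supplies the term that such simulations need
in order to reach higher momenta.

\begin{thebibliography}{99}
\bibitem{BMSS} R. Baier, A.H. Mueller, D. Schiff and D.T. Son,
\textit{Phys. Lett. B} 502:51, 2001.
\bibitem{AMY} P. Arnold, G.D. Moore and L.G. Yaffe,
\textit{JHEP} 01:030, 2003.
\bibitem{KL} A. Kurkela and E. Lu,
\textit{Phys. Rev. Lett.} 113:182301, 2014.
\bibitem{KZ} A. Kurkela and Y. Zhu,
\textit{Phys. Rev. Lett.} 115:182301, 2015.
\bibitem{Fu} Y. Fu, J. Ghiglieri, S. Iqbal and A. Kurkela,
``Thermalization of non-Abelian gauge theories at next-to-leading order,''
\textit{Phys. Rev. D} 105:054031, 2022.
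\bibitem{FuProc} Y. Fu, J. Ghiglieri, S. Iqbal and A. Kurkela,
``Thermalization of weakly coupled non-Abelian plasmas at next-to-leading
order,'' arXiv:2208.02196.
\bibitem{CH} S. Caron-Huot, ``$O(g)$ plasma effects in jet quenching,''
arXiv:0811.1603, Eqs.~(3) and (20).
\bibitem{GMT} J. Ghiglieri, G.D. Moore and D. Teaney,
\textit{JHEP} 03:095, 2016.
\bibitem{AD} P. Arnold and C. Dogan,
\textit{Phys. Rev. D} 78:065008, 2008.
\bibitem{AX} P. Arnold and W. Xiao, ``High-energy jet quenching in
weakly-coupled quark-gluon plasmas,'' arXiv:0810.1026,
Eqs.~(3.9)--(3.21).
\bibitem{ACX} P. Arnold, S. Cantrell and W. Xiao, ``Stopping distance for
high energy jets in weakly-coupled quark-gluon plasmas,'' arXiv:0912.3862.
\bibitem{AEI} P. Arnold, O. Elgedawy and S. Iqbal, ``The LPM effect in
sequential bremsstrahlung: gluon shower development,'' arXiv:2302.10215,
and references therein.
\bibitem{BIM} J.-P. Blaizot, E. Iancu and Y. Mehtar-Tani,
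\textit{Phys. Rev. Lett.} 111:052001, 2013.
\bibitem{BM} F.G. Ben and M.V.T. Machado, ``Hard gluon evolution in warming
medium,'' arXiv:2103.04135.
\bibitem{LMW} T. Liou, A.H. Mueller and B. Wu,
\textit{Nucl. Phys. A} 916:102, 2013.
\bibitem{PS} P. Patie and M. Savov, ``Bernstein-gamma functions and
exponential functionals of L\'evy processes,''
\textit{Electron. J. Probab.} 23:75, 2018.
\bibitem{KM} A. Kurkela and G.D. Moore,
\textit{JHEP} 11:120, 2011.
\end{thebibliography}
\end{document}
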